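# A direct proof of the Schoenberg correspondence on dual semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schürmann and Voß proved that, for every positive universal product, the convolution exponential of a conditionally positive functional on a dual semigroup is a state. Their proof and Gerhold's later one both deduce this from a previously established Schoenberg correspondence. We give a short proof that needs no such input. On the free product of two copies of the algebra, with the involution that exchanges the copies, every conditionally positive functional lifts to the derivative of an explicit family of states. Euler's formula for the matrix exponential then gives the theorem.

## 1. The theorem

Algebras are complex, associative and not necessarily unital. Write $\tilde A=\mathbb C1\oplus A$ for the unitization of $A$, and $A'$ for its dual space. Limits of functionals are pointwise.

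A functional $\varphi$ on a $*$-algebra $A$ is a *state* if its extension with $\tilde\varphi(1)=1$ satisfies $\tilde\varphi(a^*a)\ge0$ for all $a\in\tilde A$. A functional $\psi$ is *conditionally positive* if it is hermitian and $\psi(a^*a)\ge0$ for all $a\in A$.

Let $A_1\sqcup A_2$ be the free product, with embeddings $i_1,i_2$. For homomorphisms $f_k:A_k\to C_k$, write $f_1\sqcup f_2:A_1\sqcup A_2\to C_1\sqcup C_2$ for the induced map. A *dual semigroup* is a $*$-algebra $B$ with a $*$-homomorphism $\Delta:B\to B\sqcup B$ such that
$$(\Delta\sqcup\mathrm{id})\Delta=(\mathrm{id}\sqcup\Delta)\Delta,\qquad(\mathrm{id}\sqcup0)\Delta=i_1,\qquad(0\sqcup\mathrm{id})\Delta=i_2 .$$

A *universal product* assigns to functionals $\varphi_k$ on arbitrary algebras $A_k$ a functional $\varphi_1\odot\varphi_2$ on $A_1\sqcup A_2$, subject to:

- **(A1)** $(\varphi_1\odot\varphi_2)\circ i_k=\varphi_k$.
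- **(A2)** $(\varphi_1\odot\varphi_2)\odot\varphi_3=\varphi_1\odot(\varphi_2\odot\varphi_3)$.
- **(A3)** $(\varphi_1\circ f_1)\odot(\varphi_2\circ f_2)=(\varphi_1\odot\varphi_2)\circ(f_1\sqcup f_2)$ for all homomorphisms $f_1,f_2$.

It is *positive* if the product of two states is always a state. By the axioms, the convolution
$$\alpha\star\beta=(\alpha\odot\beta)\circ\Delta$$
makes $B'$ a monoid with neutral element $0$. If $\odot$ is positive, convolutions of states are states.

**The exponential.** A *polynomial* on $B'$ is a polynomial in finitely many of the functions $\hat b:\alpha\mapsto\alpha(b)$, $b\in B$. The definition of the exponential rests on the following algebraic fact of Ben Ghorbal and Schürmann [2, 3]. It does not involve positivity, and we reprove it in the appendix.

> **(P)** For each $z\in A_1\sqcup A_2$, the expression $(\varphi_1\odot\varphi_2)(z)$ is a polynomial in finitely many values of $\varphi_1$ and $\varphi_2$.

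Thus $f(\alpha\star\beta)$ is a polynomial in $(\alpha,\beta)$ whenever $f$ is a polynomial. For $\psi\in B'$ put
$$(X_\psi f)(\alpha)=\frac{d}{dt}\Big|_{t=0}f(\alpha\star t\psi),\qquad(\exp_\star\psi)(b)=\sum_{k\ge0}\frac{(X_\psi^k\hat b)(0)}{k!}.$$
Convergence is part of Lemma 1. This is the definition in [11]: the symmetric algebra $\mathrm S(B)$ used there is the algebra of polynomials on $B'$, its counit is evaluation at $0$, and the operator $T_{D(\psi)}$ is $X_\psi$.

**Theorem** (Schürmann–Voß [11, Theorem 3.1]). *Let $B$ be a dual semigroup and $\odot$ a positive universal product. If $\psi\in B'$ is conditionally positive, then $\exp_\star\psi$ is a state.*

The equivalent formulation for convolution semigroups is derived in Section 4.

## 2. Previous proofs and what is new

Schürmann and Voß [11] first treat tensor algebras with the primitive comultiplication. This uses Muraki's classification [7] and Fock space realizations for each of the five independences. They then transfer positivity to a second comultiplication on the tensor algebra over $B$, and pass to a quotient.

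The simplest proof I know in the literature is Gerhold's [5]. It avoids the classification and also covers multi-faced products. It compares the exponentials of different universal products by a product formula, and so reduces the theorem to Schürmann's Schoenberg correspondence for $*$-bialgebras [8]. That result in turn rests on the Schoenberg correspondence for sesquilinear forms on coalgebras; see [8, 9].

Both proofs therefore have two stages: establish positivity for one exponential, then approximate a second exponential by the first. The first stage is there because $s\psi$ need not be a state for any $s>0$, so states approximating it must come from somewhere.

**The proof below has one stage.** The new point is that approximating states can be written down, by a finite formula, on $B\sqcup B$ with the exchanging involution (Lemmas 2 and 3). This removes the auxiliary exponential and the Schoenberg theorem for it. The proof uses no classification, Fock space or coalgebra theory. Its only analytic step is a product formula that both earlier proofs also need. The bialgebra theorem, which is an input in [5], follows from the same argument (Section 4).

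Several ingredients are known:

- Lemma 1 is a version of the product formulas in [10] and [11, Lemma 3.2]. We prove it by the classical argument for representative functions.
- Free products of dual semigroups are standard; see [6]. Our double is a free analogue of the coalgebra $\overline C\otimes C$ that carries sesquilinear forms in [8].
- The operators in Lemma 3 are rescalings of Belavkin's triangular representation [1]. He uses an indefinite form, for which it is a $*$-representation of $B$. We use a positive form, for which it extends to a $*$-representation of the double.
- Random walk approximations for bounded generators on $C^*$-bialgebras appear in [4].

## 3. The proof

### Euler's formula

**Lemma 1.** *On any dual semigroup $B$, the series defining $\exp_\star\psi$ converges for every $\psi\in B'$. If $n\varphi_n\to\psi$, then $\varphi_n^{\star n}\to\exp_\star\psi$.*

*Proof.* Define right translations of polynomials by $(R_\beta f)(\alpha)=f(\alpha\star\beta)$. Then $R_\beta R_\gamma=R_{\beta\star\gamma}$ and $R_0=I$. Fix $b\in B$. The space
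$$V=\operatorname{span}\{R_\beta\hat b:\beta\in B'\}$$
contains $\hat b$ and is invariant under all $R_\beta$. By (P), $(\alpha\star\beta)(b)$ is a finite sum $\sum_i g_i(\alpha)h_i(\beta)$. So $V$ lies in the span of the $g_i$ and is finite-dimensional.

Restrict the $R_\beta$ to $V$. Point evaluations span $V'$, so the matrix entries of $R_\beta$ are polynomials in $\beta$. The constant term of $R_\beta$ is $I$, and its linear term is $X_\beta|_V$ by definition. In particular $X_\psi$ preserves $V$, and the series converges to $(e^{X_\psi}\hat b)(0)$.

If $n\varphi_n\to\psi$, the terms of degree at least two in $R_{\varphi_n}$ are $O(n^{-2})$. Hence $R_{\varphi_n}=I+Y_n/n$ with $Y_n\to X_\psi$. Euler's formula for matrices gives $R_{\varphi_n}^n\to e^{X_\psi}$. (The binomial expansion converges termwise, and its $k$-th term is bounded by $C^k/k!$.) Therefore
$$\varphi_n^{\star n}(b)=(R_{\varphi_n}^n\hat b)(0)\longrightarrow(e^{X_\psi}\hat b)(0).\qquad\square$$

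### The double

For a $*$-algebra $B$, let $D$ be the algebra $B\sqcup B$, and call its two embeddings $j_+$ and $j_-$. Give $D$ the involution
$$j_\pm(b)^*=j_\mp(b^*),$$
which is the usual involution composed with the exchange of the two copies. The homomorphism $m:D\to B$ defined by $mj_+=mj_-=\mathrm{id}$ is a surjective $*$-homomorphism.

**Lemma 2.** *If $B$ is a dual semigroup, then so is $D$, with comultiplication $\Gamma$ defined by $\Gamma j_\pm=(j_\pm\sqcup j_\pm)\Delta$. For $\alpha,\beta\in B'$,*
$$(\alpha\circ m)\star(\beta\circ m)=(\alpha\star\beta)\circ m.\tag{1}$$

*Proof.* On each of the two copies of $B$, the homomorphism $\Gamma$ is a copy of $\Delta$. So coassociativity, the counit identities and the identity $(m\sqcup m)\Gamma=\Delta m$ hold on each copy, and hence on $D$. The last identity and (A3) give (1).

For $z\in B\sqcup B$, with its usual involution, we have $\big((j_\pm\sqcup j_\pm)z\big)^*=(j_\mp\sqcup j_\mp)(z^*)$, since this holds on generators. Taking $z=\Delta b$ gives $\Gamma(j_\pm(b))^*=\Gamma(j_\mp(b^*))$. So $\Gamma$ is a $*$-homomorphism. $\square$

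### States on the double

**Lemma 3.** *Let $\psi$ be conditionally positive on a $*$-algebra $B$. There are states $\omega_s$ on $D$, for $s>0$, such that $\omega_s/s\to\psi\circ m$ as $s\to0$.*

*Proof.* Let $H=\mathbb C\oplus B\oplus\mathbb C$. For $\xi=(\lambda_+,x,\lambda_-)\in H$, put $\xi_\pm=\lambda_\pm1+x\in\tilde B$. The hermitian form
$$\langle\xi,\xi'\rangle=\tfrac12\overline{\lambda_+}\lambda'_++s\,\psi(x^*x')+\tfrac12\overline{\lambda_-}\lambda'_-$$
is positive semidefinite, and $\Omega=(1,0,1)$ is a unit vector. For $b\in B$ define operators on $H$ by
$$\pi_+(b)\xi=\big(0,\ b\xi_+,\ 2s\psi(b\xi_+)\big),\qquad\pi_-(b)\xi=\big(2s\psi(b\xi_-),\ b\xi_-,\ 0\big).$$
Since $(\pi_\pm(b)\xi)_\pm=b\xi_\pm$, both $\pi_+$ and $\pi_-$ are homomorphisms. They define a unital homomorphism $\pi:\tilde D\to\operatorname{End}(H)$ with $\pi j_\pm=\pi_\pm$.

Directly from the definitions,
$$\langle\xi,\pi_\pm(b)\xi'\rangle=s\,\psi\big((\xi_\mp)^*\,b\,\xi'_\pm\big).\tag{2}$$
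Since $\psi$ is hermitian, (2) gives $\langle\xi,\pi_\pm(b)\xi'\rangle=\langle\pi_\mp(b^*)\xi,\xi'\rangle$. Consequently
$$\langle\Omega,\pi(w^*w)\Omega\rangle=\langle\pi(w)\Omega,\pi(w)\Omega\rangle\ge0\qquad(w\in\tilde D),$$
so $\omega_s(w)=\langle\Omega,\pi(w)\Omega\rangle$ is a state on $D$.

The words $w=j_{\varepsilon_1}(b_1)\cdots j_{\varepsilon_k}(b_k)$, with signs $\varepsilon_i$, span $D$. For such a word, (2) gives
$$\omega_s(w)/s=\psi(b_1\zeta_{\varepsilon_1}),\qquad\zeta=\pi_{\varepsilon_2}(b_2)\cdots\pi_{\varepsilon_k}(b_k)\Omega .$$
The vector $\zeta$ is a polynomial in $s$. At $s=0$ we have $\zeta_+=\zeta_-=b_2\cdots b_k$, read as $1$ if $k=1$. Hence $\omega_s(w)/s\to\psi(b_1\cdots b_k)=\psi(m(w))$. $\square$

### Proof of the theorem

Take $\omega_s$ from Lemma 3, so that $n\omega_{1/n}\to\psi\circ m$. By (1) and Lemma 1,
$$(\exp_\star\psi)\circ m=\lim_n\Big(\frac\psi n\Big)^{\star n}\circ m=\lim_n\Big(\frac{\psi\circ m}n\Big)^{\star n}=\exp_\star(\psi\circ m)=\lim_n\ \omega_{1/n}^{\star n}.$$
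Since $\odot$ is positive, each $\omega_{1/n}^{\star n}$ is a state on $D$, and so is the limit. Since $m$ is a surjective $*$-homomorphism, $\exp_\star\psi$ is a state on $B$. $\blacksquare$

## 4. Complements

A *continuous convolution semigroup* is a family $(\varphi_t)_{t\ge0}$ in $B'$ with $\varphi_s\star\varphi_t=\varphi_{s+t}$ and $\lim_{t\to0}\varphi_t=\varphi_0=0$.

**Corollary.** *For a positive universal product, $\psi\mapsto(\exp_\star t\psi)_{t\ge0}$ is a bijection from the conditionally positive functionals on $B$ onto the continuous convolution semigroups of states.*

*Proof.* Fix $b\in B$ and take $V$ as in Lemma 1. We use that $\beta(b)=(R_\beta\hat b)(0)$ and that $R_\beta|_V$ is polynomial in $\beta$.

Let $\psi$ be conditionally positive. By the theorem, the $\varphi_t=\exp_\star t\psi$ are states. On $V$ we have $R_{\varphi_t}=\lim_nR_{t\psi/n}^n=e^{tX_\psi}$. So $(\varphi_t)$ is a continuous convolution semigroup. Its derivative at $0$ is $\psi$, because $(X_\psi\hat b)(0)=\psi(b)$. This gives injectivity.

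Conversely, let $(\varphi_t)$ be a continuous convolution semigroup of states. Then $R_{\varphi_t}|_V$ is a matrix semigroup that is continuous at $0$, hence differentiable there. So $\psi=\lim_{t\to0}\varphi_t/t$ exists. It is conditionally positive because each $\varphi_t/t$ is. Lemma 1 gives $\varphi_t=\lim_n\varphi_{t/n}^{\star n}=\exp_\star t\psi$. $\square$

**Why the double works.** Lemma 3 is false with $B$ in place of $D$. If $B=\mathbb Cx$ with $x^*=x$ and $x^2=0$, the only state is $0$, yet $\psi(x)=1$ defines a conditionally positive functional. On the double, $\omega_s$ equals $s\psi$ on each copy of $B$, while
$$\omega_s\big(j_+(b)^*j_+(b)\big)=s\,\psi(b^*b)+2s^2|\psi(b)|^2 .$$
Words mixing the two copies leave room for a second-order correction, which restores positivity and does not affect the limit.

**Multi-faced products.** The proof also works in the setting of [5]. There $B$ is a free product of $*$-subalgebras $B^1,\dots,B^r$, called faces, and the homomorphisms in the axioms preserve faces. Functionals are $\mathbb C^d$-valued, with positivity understood componentwise. Give $D$ the faces generated by $j_+(B^i)\cup j_-(B^i)$, so that $j_\pm$, $m$ and $\Gamma$ preserve faces. Apply Lemma 3 to each component of $\psi$. Property (P) in this setting is due to Manzel and Schürmann [6]. Nothing else changes.

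**Bialgebras.** Let $\tilde B$ be a $*$-bialgebra, with $B$ the kernel of the counit. Keep the same $D$, extend $j_\pm$ unitally, and put $\Gamma j_\pm=(j_\pm\otimes j_\pm)\Delta$. The proof of Lemma 2 shows that $\tilde D$ is a $*$-bialgebra and that (1) holds for the convolution $(\tilde\alpha\otimes\tilde\beta)\circ\Delta$. This convolution is polynomial and preserves states. So Section 3 also proves Schürmann's theorem for $*$-bialgebras [8].

## Appendix. Proof of (P)

This fact is needed already to define $\exp_\star$, and both [5] and [11] quote it. We include a proof so that the theorem is derived from the axioms alone.

By linearity, let $z$ be an alternating word of length $k$. The case $k=1$ is (A1), so let $k\ge2$. By (A3) we may assume that $z=x_1\cdots x_k$ with distinct indeterminates, and that $A_1$ and $A_2$ are the free algebras on their respective letters. Put $F(\varphi_1,\varphi_2)=(\varphi_1\odot\varphi_2)(z)$.

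*Step 1: $F$ depends only on the values on the finitely many monomials without a repeated letter.*

Fix a letter $x$, say of $A_1$; the argument for $A_2$ is the same. Suppose $\varphi_1$ and $\varphi_1'$ agree on all monomials containing $x$ at most once. Freely adjoin a letter $y$ to $A_1$. Define a functional $\Phi$ on the monomials $q$ of the enlarged algebra by
$$\Phi(q)=\begin{cases}\varphi_1(q)&\text{if $q$ contains no $y$,}\\0&\text{if $q$ contains $y$ but no $x$,}\\(\varphi_1'-\varphi_1)(\bar q)/(2^r-2)&\text{if $q$ contains both.}\end{cases}$$
Here $\bar q$ is $q$ with each $y$ replaced by $x$, and $r$ is the number of occurrences of $x$ in $\bar q$.

Let $\theta_u$ be the homomorphism on $A_1$ that substitutes $u$ for $x$ and fixes the other letters. Then
$$\Phi\theta_x=\varphi_1,\qquad\Phi\theta_y=\Phi\theta_0,\qquad\Phi\theta_{x+y}=\varphi_1'.$$
Since $x$ occurs exactly once in $z$, (A3) shows that $F(\Phi\theta_u,\varphi_2)$ is linear in $u$. It vanishes at $u=y$, because $\Phi\theta_y=\Phi\theta_0$. Hence $F(\varphi_1',\varphi_2)=F(\varphi_1,\varphi_2)$. Treating the letters one at a time, we can set all values on monomials with a repeated letter to zero without changing $F$.

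*Step 2: $F$ is polynomial on every finite-dimensional space of pairs $(\varphi_1,\varphi_2)$.*

For an algebra $A$ and $\varphi\in A'$, define $N_\varphi\in\operatorname{End}(\tilde A)$ by $N_\varphi(\lambda1+a)=\varphi(a)1$. Let $L_a$ be left multiplication by $a$. Since $N_\varphi^2=0$, the formula
$$\rho_\varphi(a)=(I+N_\varphi)L_a(I-N_\varphi)$$
defines a homomorphism $A\to\operatorname{End}(\tilde A)$. Let $E_A(Y)$ be the coefficient of $1$ in $Y1$. Then $\varphi=E_A\circ\rho_\varphi$, and (A3) gives
$$F(\varphi_1,\varphi_2)=(E_{A_1}\odot E_{A_2})\big((\rho_{\varphi_1}\sqcup\rho_{\varphi_2})(z)\big).$$
The right side is a fixed multilinear function of $k$ operators, each of degree at most two in $(\varphi_1,\varphi_2)$. This proves Step 2.

Apply Step 2 to the space of pairs that vanish on all monomials with a repeated letter. Together with Step 1, this proves (P). $\square$

## References

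1. V. P. Belavkin, *Chaotic states and stochastic integration in quantum systems*, Russian Math. Surveys 47 (1992); arXiv:math/0512265.
2. A. Ben Ghorbal, M. Schürmann, *Non-commutative notions of stochastic independence*, Math. Proc. Cambridge Philos. Soc. 133 (2002).
3. A. Ben Ghorbal, M. Schürmann, *Quantum Lévy processes on dual groups*, Math. Z. 251 (2005).
4. U. Franz, A. Skalski, *Approximation of quantum Lévy processes by quantum random walks*, arXiv:math/0703339.
5. M. Gerhold, *Schoenberg correspondence for multifaced independence*, arXiv:2104.02985.
6. S. Manzel, M. Schürmann, *Non-commutative stochastic independence and cumulants*, arXiv:1601.06779.
7. N. Muraki, *The five independences as natural products*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 6 (2003).
8. M. Schürmann, *Positive and conditionally positive linear functionals on coalgebras*, in: Quantum Probability and Applications II, Lecture Notes in Math. 1136, Springer, 1985.
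9. M. Schürmann, *Non-commutative stochastic processes with independent increments*, arXiv:2207.05540.
10. M. Schürmann, M. Skeide, S. Volkwardt, *Transformations of Lévy processes*, arXiv:0712.3504.
11. M. Schürmann, S. Voß, *Schoenberg correspondence on dual groups*, Comm. Math. Phys. 328 (2014); arXiv:1210.1830.
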